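\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\an}{\mathrm{an}}
\newcommand{\B}{\mathcal B}
\newcommand{\Bb}{\overline{\mathcal B}}
\newcommand{\Ab}{\overline A}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newtheorem{Main}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}
\newtheorem{Rk}[Prop]{Remark}

\begin{document}

\title[Affinoid stabilizers and compactifications of buildings]{Affinoid stabilizers and compactifications of buildings in arbitrary $G$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\'emy, Thuillier and Werner attach an affinoid group to each point of a Bruhat-Tits building and describe the closure of the building in analytic flag varieties. We extend both results to arbitrary varieties with a group action. For a faithful action of any affine algebraic group, the stabilizer of every Abhyankar point is affinoid. On the other hand, their theorem becomes false without a hypothesis on the ground field: in every positive residue characteristic there are groups $\PGL_n(D)$ for which no stabilizer of a point of the building lies in an affinoid subgroup. The stratification by buildings, the description of stabilizers and the mixed Bruhat decomposition survive. We prove them for realizations of the building in any $G$-variety, over any non-Archimedean field.

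\medskip\noindent
{\bf AMS classification (2020):} 20E42, 14G22, 14L30, 16K20.
\end{abstract}
\maketitle

\section*{Introduction}

{\bf 1.} The Bruhat-Tits building of a reductive group $G$ over a non-Archimedean field $k$ is defined by gluing Euclidean spaces \cite{BT72,BT84}. V.~Berkovich found that, for split $G$, it also sits in the analytic group $G^\an$ and in the analytic flag varieties \cite[Ch.~5]{Ber90}. B.~R\'emy, A.~Thuillier and A.~Werner \cite{RTW10} extended this to non-split groups. They assume that the building embeds in the buildings of $G$ over suitable extensions of $k$, as it does when $k$ is discretely valued with perfect residue field. Their main results, for $G$ semisimple, are as follows.
\begin{itemize}
\item[(A)] The stabilizer of a point $x$ of the building is represented by an affinoid subgroup $G_x$ of $G^\an$ (their Theorem~1). Its Shilov boundary defines a map $\vartheta$ from the building to $G^\an$, and from it maps $\vartheta_t$ to the flag varieties $\Par_t(G)^\an$.
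\item[(B)] If $k$ is local, the closure of the image of $\vartheta_t$ is a disjoint union of buildings, its points have explicit analytic stabilizers, and these satisfy a mixed Bruhat decomposition (their Theorem~2).
\item[(C)] If $k$ is local, $\vartheta$ is a topological embedding. So is $\vartheta_t$ if $G$ is almost simple and $t$ is the type of a proper parabolic subgroup.
\end{itemize}
Later work treats Satake's embeddings \cite{RTW12} and the wonderful compactification \cite{RTW17,Cha20}, and characterizes the image of $\vartheta$ \cite{RTW22}. It keeps the hypothesis on field extensions and relies on explicit coordinates in the target. In this paper we show that nothing special is needed about the target, whereas the hypotheses on the field cannot simply be omitted.

\smallskip
{\bf 2.} Let $X$ be a variety. A point $\xi\in X^\an$ is an \emph{Abhyankar point} if it is an absolute value on $k(X)$ extending a Gauss absolute value on a rational subfield of finite index. For every non-Archimedean extension $K/k$ it determines a finite subset $\xi_K$ of $X_K^\an$, and $\xi_k=\{\xi\}$; see (1.1.2).

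\begin{Main}\label{main1}
Let $G$ be an affine group scheme of finite type over a non-Archimedean field $k$, acting faithfully on a variety $X$, and let $\xi\in X^\an$ be an Abhyankar point. There is a unique affinoid subgroup $G_\xi$ of $G^\an$ such that
$$G_\xi(K)=\{g\in G(K)\ ;\ g\,\xi_K=\xi_K\}$$
for all non-Archimedean extensions $K/k$.
\end{Main}

For an action with a kernel, the stabilizer is therefore the preimage of an affinoid subgroup of the quotient group. The groups $G_x$ of (A) are the case where $G$ acts on itself by translations and $\xi=\vartheta(x)$. Their construction starts from Chevalley group schemes, which have no counterpart in our setting. We use instead the norms defined by $\xi$ on the graded pieces of a homogeneous coordinate ring, and show that finitely many of them determine the stabilizer.

\smallskip
{\bf 3.} One would like (A) to hold for every group which has a building. This is false, even for the rational points alone and for groups of inner type A.

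\begin{Main}\label{main2}
Let $p$ be a prime. Both in characteristic $0$ and in characteristic $p$, there exist a non-Archimedean field $k$, with perfect residue field of characteristic $p$, and a central division $k$-algebra $D$ of degree $p$ with the following property. If $G=\PGL_n(D)$ with $n\geq2$, and $x$ is any point of the building of $G$, then the stabilizer of $x$ in $G(k)$ is contained in no affinoid subgroup of $G^\an$.
\end{Main}

The algebra $D$ comes from a Weyl algebra. We build $k$ as a tower along which the units of $D$ single out a nested sequence of discs with empty intersection.

\smallskip
{\bf 4.} A general form of (B) must thus avoid the groups $G_x$. Let $\B(G)$ be the extended building, $S$ a maximal split torus, $N$ its normalizer and $A$ its apartment, an affine space under $V=X_*(S)\otimes\R$. Let $X$ be a $G$-scheme. Berkovich's convolution with the skeleton of $S^\an$ attaches to $v\in V$ and $\xi\in X^\an$ a point $v*\xi$. We call \emph{realization} any $G(k)$-equivariant map $f:\B(G)\to X^\an$ such that
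$$f(x+v)=v*f(x)\qquad(x\in A,\ v\in V).$$
The maps $\vartheta$ and $\vartheta_t$ are realizations. Zariski dense realizations exist in every $G$-variety under the hypothesis of \cite{RTW10}, and also for the groups of Theorem~\ref{main2} (see 4.1). We write $\Bb_f$ for the union of the closures in $X^\an$ of the images of the apartments.

\begin{Main}\label{main3}
Let $G$ be a reductive group having a building over a non-Archimedean field $k$, let $X$ be a separated $G$-scheme of finite type, and let $f:\B(G)\to X^\an$ be a realization.
\begin{itemize}
\item[(i)] The set $\Bb_f$ is a disjoint union of strata permuted by $G(k)$, one of which is the image of $f$. The stabilizer of a stratum is $P(k)$ for a parabolic subgroup $P$, and the stratum is $P(k)$-equivariantly identified with the building $\B(P/R)$ of a reductive quotient of $P$.
\item[(ii)] The stabilizer $G(k)_z$ of a point $z$ of this stratum is the preimage in $P(k)$ of its stabilizer in $(P/R)(k)$.
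\item[(iii)] Any two points of $\Bb_f$ lie in the closure of the image of one apartment. If $z,z'\in\overline{f(A)}$, then $G(k)=G(k)_z\,N(k)\,G(k)_{z'}$.
\item[(iv)] If $k$ is local, $\Bb_f$ is the closure of the image of $f$.
\item[(v)] Suppose that $X$ is a geometrically normal variety and that $f$ is Zariski dense. Then the strata correspond bijectively to the sinks of $X$. The $G(k)$-set $\Bb_f$, and its topology if $k$ is local, depend only on a prefan $\F_X$ in $V$ attached to $X$. If one value of $f$ is an Abhyankar point, each group $G(k)_z$ is the group of $k$-points of an analytic subgroup of $P^\an$, the preimage of an affinoid subgroup of a quotient of $P$.
\end{itemize}
\end{Main}

The \emph{sinks} are the subvarieties towards which a cocharacter of $G$ pushes the generic point of $X$, and $\F_X$ records which cocharacters of $S$ give the same sink. It is the fan of a generic torus orbit closure, an object studied for flag varieties in \cite{Dab96}. For $X=\Par_t(G)$ the sinks are the osculatory subvarieties of \cite{RTW10}, and we recover (B). Compactifications of locally finite buildings attached to Weyl-invariant fans were constructed by gluing in \cite{Wer07} and, for general fans, by C.~Charignon \cite{Char09}, who also described their boundaries. The point of Theorem~\ref{main3} is that every $G$-variety imposes such a structure.

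\smallskip
{\bf 5.} Finally, local compactness is superfluous in one half of (C) and necessary in the other.

\begin{Main}\label{main4}
Let $G$ be semisimple and endow its building with the metric topology.
\begin{itemize}
\item[(i)] Let $X$ be a $G$-variety with a non-empty $G$-stable affine open subset. Over any non-Archimedean field, an injective Zariski dense realization in $X^\an$ is a homeomorphism onto its image. This applies to $\vartheta$.
\item[(ii)] Let $G$ be split and almost simple, and let $t$ be the type of a proper parabolic subgroup. If $k$ is not local, then $\vartheta_t$ is not a homeomorphism onto its image. If moreover $\dim\Par_t(G)\geq2$, then $\Bb_{\vartheta_t}$ is not closed.
\end{itemize}
\end{Main}

{\bf Conventions.} Non-Archimedean fields are complete and non-trivially valued. We write $k^\circ$, $\widetilde k$ and $k^a$ for the valuation ring, the residue field and the completed algebraic closure. A \emph{variety} is a geometrically integral separated scheme of finite type. As in \cite{RTW10}, an \emph{affinoid subgroup} of $G^\an$ is an affinoid domain which is a subgroup.

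{\bf Working hypothesis.} In Sections 4 and 5 we assume that $G$ has a building, that is, that the root datum of $G(k)$ has a valuation compatible with that of $k$. We do not address the existence of buildings, or of realizations, for all pairs $(G,k)$.

{\bf Structure of the paper.} Section 1 contains the preliminaries. Theorems~\ref{main1} to~\ref{main4} are proved in Sections 2 to 5 respectively.

\section{Abhyankar points and Bruhat-Tits buildings}

We collect here the facts used later, and prove one lemma on each of the two topics.

\subsection{Abhyankar points}\ 

\noindent{\bf (1.1.1)} For a valued extension $F/k$, let $d(F/k)$ be the sum of the transcendence degree of $\widetilde F/\widetilde k$ and the rational rank of $|F^\times|/|k^\times|$. This number is additive in towers and at most the transcendence degree of $F/k$. A finitely generated extension is \emph{Abhyankar} if equality holds. Equivalently, $F$ is finite over a subfield $k(t_1,\dots,t_n)$ with a \emph{Gauss} absolute value $|\sum a_\nu t^\nu|=\max|a_\nu|r^\nu$, where $r\in\R_{>0}^n$. By additivity, a subextension of an Abhyankar extension is Abhyankar.

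\begin{Lemma}\label{orth}
If $k$ is algebraically closed and $F/k$ is Abhyankar, every finite-dimensional $k$-subspace $E$ of $F$ has an orthogonal basis.
\end{Lemma}

\begin{proof}
By the stability theorem \cite[Th.~1.1]{Kuh10}, finite extensions of $k(t)$ have no defect. Hence the completion of $F$ has an orthogonal basis $(e_i)$ over the completion of $k(t)$. A small perturbation of a basis of $E$ defines an isometry, so we may assume $E\subset\bigoplus k(t)e_i$. After multiplying by a common denominator, $E\subset\bigoplus k[t]e_i$. The elements $t^\nu e_i$ are orthogonal, and a subspace of a finite-dimensional space with an orthogonal basis has one too \cite[2.4.1]{BGR84}.
\end{proof}

\noindent{\bf (1.1.2)} The \emph{support} of a point of $X^\an$ is its image in $X$. Let $\xi$ be an Abhyankar point of a variety $X$, with Gauss subfield $k(t)$. The fibres of $X_{k^a}^\an\to X^\an$ are Galois orbits \cite[1.3.6]{Ber90}. For the same reason, the Gauss point of $k^a(t)$ is the only point above that of $k(t)$. The points above $\xi$ therefore extend it, so they are Abhyankar and finite in number. Call them $\xi_1,\dots,\xi_q$.

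For a non-Archimedean extension $K$ of $k^a$, the tensor product norm on $\cH(\xi_i)\otimes_{k^a}K$ is multiplicative \cite[Cor.~3.14]{Poi13}. It defines an Abhyankar point $\xi_{i,K}$ of $X_K^\an$. The set $\xi_K=\{\xi_{1,K},\dots,\xi_{q,K}\}$ does not depend on the $k$-embedding of $k^a$ in $K$. For an arbitrary $K$, we let $\xi_K$ be the image of $\xi_{K^a}$. The latter set is Galois-stable, hence is the whole preimage of $\xi_K$. So an automorphism of $X_K$ preserves $\xi_K$ if and only if it preserves $\xi_{K^a}$.

\subsection{Buildings}\ 

\noindent{\bf (1.2.1)} Let $G$ be reductive, with $S,N,V$ as above and with Weyl group $W$. For $v\in V$, let $P_v$ be the parabolic subgroup whose roots are those with $a(v)\geq0$. Let $U_v$ be its unipotent radical and $L_v$ its Levi subgroup containing $S$. We use the following facts \cite[18.3 and \S21]{Bor91}. The rational points of a parabolic subgroup are Zariski dense in it. A subgroup of $G(k)$ containing some $P_v(k)$ is the group of rational points of a parabolic subgroup. Finally, $G(k)=P_v(k)N(k)P_{v'}(k)$ for all $v,v'$.

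Suppose that $G$ has a building. An element $s\in S(k)$ translates $A$ by the vector $\nu(s)$ given by $\chi(\nu(s))=\log|\chi(s)|$. The following properties are standard; see \cite[7.3.1, 7.3.4, 7.4.18, 7.6]{BT72} and \cite[4.2.14--4.2.18]{BT84}.
\begin{itemize}
\item[(B1)] Any two points of $\B(G)$ lie in a common apartment.
\item[(B2)] For $x,y\in A$ and $v\in V$ we have $G(k)=G(k)_xN(k)G(k)_y=G(k)_xN(k)P_v(k)$.
\item[(B3)] For $x\in A$, each element of $U_v(k)$ fixes $x+tv$ for all large $t$.
\item[(B4)] The subset $L_v(k)A$ is the building $\B(L_v)$. Translation by $v$ extends to it and commutes with $L_v(k)$.
\item[(B5)] If $R$ is a smooth connected normal subgroup of $G$, there is an equivariant projection $\B(G)\to\B(G/R)$ onto a direct factor. On $A$ it is the quotient by the subspace of $V$ spanned by the cocharacters of $S\cap R$.
\end{itemize}

Put $\Gamma(x,v)=U_v(k)L_v(k)_x$. Each element of this group fixes $x+tv$ for large $t$. The next lemma is a group-theoretic form of the known fact that two sector faces can be shortened so as to fit in one apartment (see for instance \cite{Char09}).

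\begin{Lemma}\label{rays}
For $x,x'\in A$ and $v,v'\in V$, we have $G(k)=\Gamma(x,v)N(k)\Gamma(x',v')$.
\end{Lemma}

\begin{proof}
For any $w\in V$, property (B2) for $L_v$ and its parabolic subgroup $L_v\cap P_w$ gives $P_v(k)\subset\Gamma(x,v)N(k)P_w(k)$. Taking for $w$ the conjugates of $v'$, we get $G(k)=\Gamma(x,v)N(k)P_{v'}(k)$. Since $N(k)$ permutes the groups $\Gamma(x,v)$, it remains to prove that $L_{v'}(k)\subset\Gamma(x,v)N(k)L_{v'}(k)_{x'}$ for all $(x,v)$.

By (B2) for $L_{v'}$, an element of $L_{v'}(k)$ is a product $ulnh$ of elements of $L_{v'}(k)$ with $u\in U_v(k)$, $l\in L_v(k)$, $n\in N(k)$ and $hx'=x'$. By (B2) for the Levi subgroup $L_v\cap L_{v'}$, we can write $l=h_1n_1h_2$ in that group, with $h_1x=x$, $n_1\in N(k)$ and $h_2nx'=nx'$. The element equals $(uh_1)(n_1n)(n^{-1}h_2nh)$.
\end{proof}

\noindent{\bf (1.2.2)} A \emph{prefan} $\F$ is a finite non-empty set of rational polyhedral cones in $V$, closed under taking faces, with disjoint relative interiors $\sigma^\circ$. Its smallest cone $V_0$ is a linear subspace. Put
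$$\Ab=\bigsqcup_{\sigma\in\F}A/\spn\sigma ,$$
with the usual topology (compare \cite[App.~B]{RTW10}), which we recall. Fix $o\in A$. Let $\Lambda\subset X^*(S)$ be a finitely generated monoid such that the cone $\sigma=\{v\,;\,\chi(v)\leq0\text{ for all }\chi\in\Lambda\}$ belongs to $\F$. The union of the $A/\spn\tau$, over the faces $\tau$ of $\sigma$, is an open subset homeomorphic to $\mathrm{Hom}(\Lambda,\R_{\geq0})$. The class of $o+v$ in $A/\spn\tau$ sends $\chi$ to $e^{\chi(v)}$ if $\chi\in\tau^\perp$, and to $0$ otherwise. The subset $A/V_0$ is open and dense, and $x+tv$ tends to $x+\spn\sigma$ when $v\in\sigma^\circ$ and $t\to+\infty$.

\section{Affinoid stabilizers}

This section proves Theorem~\ref{main1}. Over $k^a$, we write the stabilizer as the intersection of a decreasing sequence of affinoid groups. We then show that the sequence is stationary and descend to $k$. We keep the notation of (1.1.2) and put $n=\dim X$.

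\subsection{Stabilizers of norms}

Let $G'$ be the reduced group underlying $G_{k^a}$. By Sumihiro's theorem \cite{Sum74}, a normal variety with an action of a connected linear group is covered by stable open subsets which embed equivariantly in projective spaces of representations. Apply it to the identity component of $G'$ and to the normal locus of $X_{k^a}$. Intersect the finitely many translates of one such open subset, and take the Segre product of the translated embeddings. This yields a dense $G'$-stable open subset of $X_{k^a}$ with a $G'$-equivariant projective embedding.

Let $\bigoplus R_m$ be the homogeneous coordinate ring of its closure. Since the action is faithful, $G'\to\PGL(R_1)$ is injective on points, hence finite. Fix a non-zero $s_0\in R_1$ and define norms on $R_m$ by
$$\|s\|_{i,m}=|(s/s_0^m)(\xi_i)|.$$
They have orthogonal bases by Lemma~\ref{orth}. For $K\supset k^a$, the same bases are orthogonal for the norms defined on $R_m\otimes K$ by $\xi_{i,K}$.

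Every rational function is a quotient of two elements of some $R_m\otimes K$. Hence $g\in G(K)$ sends $\xi_{i,K}$ to $\xi_{j,K}$ if and only if, for all $m$, the linear map
$$g^*:(R_m\otimes K,\|\cdot\|_{j,m})\longrightarrow(R_m\otimes K,\|\cdot\|_{i,m})$$
multiplies norms by a constant. In terms of operator norms this reads
\begin{equation}\label{sim}
\|g^*\|\cdot\|(g^*)^{-1}\|\leq1 .
\end{equation}
In orthogonal bases, \eqref{sim} is a finite system of inequalities $|\phi(g)|\leq c$, where $c>0$ and $\phi$ is the product of an entry of $g^*$ and an entry of its inverse. For $m=1$ these products generate the coordinate ring of $\PGL(R_1)$, so the system defines a compact subset of $G_{k^a}^\an$. We lift the functions $\phi$ from $G'$ to $G_{k^a}$.

For a permutation $\pi$ of $\{1,\dots,q\}$, let $G_{m,\pi}$ be the subset defined by \eqref{sim} for all pairs $(i,\pi(i))$ and in all degrees from $1$ to $m$. It is a Weierstrass domain in a large affinoid domain of $G_{k^a}^\an$. For large $m$ the norms $\|\cdot\|_{i,m}$ are pairwise non-proportional, so the $G_{m,\pi}$ are disjoint. Their union $G_m$ is then an affinoid domain. The sets $G_m(K)$ form a decreasing sequence of groups, whose intersection is the stabilizer of $\xi_K$.

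\subsection{Finiteness and descent}

\begin{Lemma}\label{stationary}
The sequence $(G_m)$ is stationary.
\end{Lemma}

\begin{proof}
Let $K\supset k^a$ be algebraically closed with $|K^\times|=\R_{>0}$. Choose $m$ so large that the Gauss coordinates $t_1,\dots,t_n$ are quotients of elements of $R_m$.

Fix $i$ and an orthonormal basis $e_0,\dots,e_M$ of $R_m\otimes K$ for $\|\cdot\|_{i,m}$. These coordinates attach to each absolute value on $K(X)$ extending that of $K$ a reduction in $\mathbb P^M_{\widetilde K}$. Let $\Sigma_i$ be the set of absolute values whose reduction has a residue field of transcendence degree $n$ over $\widetilde K$. It has three properties.

First, $\Sigma_i$ is finite. Indeed, each of its elements induces the Gauss absolute value of radii $1$ on a subfield generated by $n$ of the ratios $e_a/e_b$, and $K(X)$ is finite over this subfield.

Secondly, $\Sigma_i$ contains $\xi_{i,K}$. Indeed, after multiplication by a constant, each $t_l$ is a quotient of two elements of norm $1$, which are $K^\circ$-linear combinations of the $e_a$. So the algebraically independent residues of the $t_l$ lie in the field generated by the residues of the $e_a/e_0$.

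Thirdly, $\Sigma_i$ depends only on the norm up to a scalar. Indeed, orthonormal bases of proportional norms differ by an element of $K^\times\GL_{M+1}(K^\circ)$.

It follows that $G_m(K)$ permutes the finite set $\bigcup_i\Sigma_i$, which contains $\xi_K$. The stabilizer of $\xi_K$ thus has finite index in $G_m(K)$, and the sequence of groups $G_m(K)$ is stationary. Over $K$ all affinoid domains are strict, so their $K$-points are dense in them \cite[2.1.15]{Ber90}. Hence $G_m(K)=G_{m+1}(K)$ implies $G_m=G_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
For large $m$, the group $G_m(K)$ is the stabilizer of $\xi_K$ for every $K\supset k^a$. In particular $G_m$ is stable under the Galois group of $k$, and is the preimage of a compact subset $G_\xi$ of $G^\an$. Choose an affinoid domain $\mathcal U$ of $G^\an$ containing $G_\xi$.

The domain $\{|\phi|\leq c\}$ of $\mathcal U_{k^a}$ does not change if we add to $\phi$ a function of supremum at most $c$. As the separable closure of $k$ is dense in $k^a$, we may take the finitely many functions defining $G_m$ in $\mathcal U_{k^a}$ to have coefficients in a finite Galois extension $k'$. So the preimage of $G_\xi$ in $\mathcal U_{k'}$ is an affinoid domain. By \cite[Prop.~A.1]{RTW10}, a subset of an affinoid space with this property is itself an affinoid domain. By (1.1.2), $G_\xi(K)$ is the stabilizer of $\xi_K$ for every $K$. Finally, an affinoid domain whose sets of $K$-points are all groups is a subgroup \cite[Lemma~2.2]{RTW10}, and it is determined by these sets.
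\end{proof}

\begin{Ex}
The groups $G_\xi$ need not be connected. In characteristic $p$, let $\mathbb G_a$ act on the plane by $(x,y)\mapsto(x+a,y)$. Let $\xi$ be the Gauss point of radii $(1,r)$, with $r<1$, in the coordinates $(x,\,y-x^p+x)$. Then $G_\xi=\{|a^p-a|\leq r\}$ is a union of $p$ disjoint discs.
\end{Ex}

\section{A building without affinoid stabilizers}

This section proves Theorem~\ref{main2}. Let $C$ be either $\mathbb C_p$ or the completed algebraic closure of $\mathbb F_p(\!(u)\!)$. Let $\zeta$ be a primitive $p$-th root of unity in the first case, and $\zeta=1$ in the second. Fix $\varepsilon\in C^\times$ such that $|1-\zeta|\leq|\varepsilon|^{2p}<1$. Then also $|p|\leq|\varepsilon|^{2p}$.

Endow $k_0=C(x_0,y_0)$ with the Gauss absolute value of radii $1$. Let $D_0$ be the $k_0$-algebra with generators $i_0,j_0$ and relations
$$i_0j_0-\zeta j_0i_0=\varepsilon,\qquad i_0^p=x_0,\qquad j_0^p=y_0 .$$
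Over any $C^\circ$-algebra, the first relation defines an algebra with basis $(i_0^aj_0^b)_{a,b\geq0}$. The elements $i_0^p$ and $j_0^p$ are central in it, because $1+\zeta+\dots+\zeta^{p-1}=0$. So the monomials with $0\leq a,b<p$ form a basis of $D_0$, and their $k_0^\circ$-span is a ring.

\subsection{Frames}

\begin{Def}
Let $F$ be a finite valued extension of $k_0$ and let $e\in C$ satisfy $|\varepsilon|\leq|e|<1$. An \emph{$e$-frame} over $F$ is a pair $(i,j)$ of elements of $D_0\otimes F$ with the following properties.
\begin{itemize}
\item The $i^aj^b$ with $0\leq a,b<p$ form a basis, and their $F^\circ$-span $\Lambda$ is a ring.
\item There are $x,y$ such that $F=C(x,y)$, with the Gauss absolute value of radii $1$, and
$$ij-ji\equiv e,\qquad i^p\equiv x,\qquad j^p\equiv y\pmod{e^{2p}\Lambda}.$$
\end{itemize}
\end{Def}

Thus $(i_0,j_0)$ is an $\varepsilon$-frame. For any frame, $\Lambda/e^{2p}\Lambda$ has characteristic $p$, and $\Lambda\otimes\widetilde F$ is the field $\widetilde F^{1/p}$. Consequently the norm with unit ball $\Lambda$ is multiplicative, and remains so over the completion of $F$.

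\begin{Lemma}\label{moves}
Let $(i,j)$ be an $e$-frame over $F$.
\begin{itemize}
\item[(i)] The pairs $(j,-i)$ and $(i,j-\gamma i)$, for $\gamma\in C^\circ$, are $e$-frames over $F$.
\item[(ii)] Let $\alpha\in C$ with $|e|<|\alpha|<1$. Let $F'=C(x,y')$ be the Gauss field containing $F$ through $y=y'^p+\alpha^py'$. Then $(i,(j-y')/\alpha)$ is an $e/\alpha$-frame over $F'$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The commutator is unchanged. Since it is central modulo $e^{2p}$, Jacobson's formula gives $(j-\gamma i)^p\equiv y-\gamma^px+c$, with $c=0$ if $p$ is odd and $c=\gamma e$ if $p=2$. In both cases the new $p$-th powers are congruent to Gauss coordinates of $F$. The new monomials reduce to a basis of $\widetilde F^{1/p}$, so they form a basis of $\Lambda$.

(ii) The absolute value of $F'$ extends that of $F$ because $\widetilde y=\widetilde y'^p$. Put $h=j-y'$. The monomials $i^ah^b$ form a basis of $\Lambda\otimes F'^\circ$, and modulo $e^{2p}$ we have
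$$hi\equiv ih-e,\qquad i^p\equiv x,\qquad h^p\equiv\alpha^py' .$$
Use these rules to expand $i^ah^b\cdot i^{a'}h^{b'}$. Whenever the degree in $h$ drops by $1$ or by $p$, a factor divisible by $\alpha$ or by $\alpha^p$ appears. The error is divisible by $\alpha^{2p}$, and $b+b'<2p$. So the coefficient of $i^{a''}h^{b''}$ in the product lies in $\alpha^{b+b'-b''}F'^\circ$. This says that the span $\Lambda'$ of the $i^a(h/\alpha)^b$ is a ring. It contains $\Lambda$. The three required congruences hold modulo $e^{2p}\alpha^{-p}\Lambda'$, hence modulo $(e/\alpha)^{2p}\Lambda'$.
\end{proof}

Using the first move of (i), we can also apply (ii) to the first member of a frame.

\subsection{The division algebra}

Put $r=|\varepsilon|^{1/3}$. Choose $b_0=1,b_1,b_2,\dots$ in $C$ with $|b_m|$ strictly decreasing to $r$. Choose $z_0=0,z_1,z_2,\dots$ in $C$ such that the discs
$$\Delta_m=\{z\in C\ ;\ |z-z_m|\leq|b_m|\}$$
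are nested and have empty intersection. For this, let $\Delta_{m+1}$ avoid the $m$-th term of a dense sequence in $C$, and note that the intersection is open.

We construct fields $k_0\subset k_1\subset\cdots$ and $\varepsilon/b_m^3$-frames $(i_m,j_m)$ over $k_m$ such that
\begin{equation}\label{tower}
i_m\in\frac{i_0}{b_m}+k_m,\qquad j_m\in\frac{j_0-z_mi_0}{b_m^2}+k_m .
\end{equation}
To pass from $m$ to $m+1$, apply Lemma~\ref{moves}\,(i) with $\gamma=(z_{m+1}-z_m)/b_m$. Then apply (ii) to the second member with $\alpha=(b_{m+1}/b_m)^2$, and to the first member with $\alpha=b_{m+1}/b_m$. This is allowed because $|\varepsilon/b_{m+1}^3|<1$.

Let $k$ be the completion of $\bigcup k_m$, and put $D=D_0\otimes k$. Since $\widetilde k_{m+1}=\widetilde k_m^{1/p}$, the residue field of $k$ is perfect.

\begin{Lemma}\label{division}
The algebra $D$ is a central division algebra of degree $p$, and $|j_m|=|i_m|=1$ for its absolute value.
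\end{Lemma}

\begin{proof}
The algebra $D_0$ has a multiplicative norm, so it is a division algebra. It is non-commutative of dimension $p^2$, hence central. Therefore $D$ is central simple.

For $d\in D$ put $|d|=|\det(d)|^{1/p^2}$, using the determinant of left multiplication. The norm of the $m$-th frame is multiplicative over the completion of $k_m$. By uniqueness of the extension of the absolute value of a complete field, applied to commutative subfields, this norm equals $|\cdot|$. By continuity, $|\cdot|$ is a multiplicative ultrametric seminorm on $D$. Its kernel is a proper two-sided ideal, hence zero. So every non-zero element is invertible.
\end{proof}

\subsection{Affinoid subgroups and lattices}

\begin{Lemma}\label{lattice}
Let $H$ be an affinoid subgroup of $\GL_1(D)^\an$. There exist a Gauss extension $k(t_1,\dots,t_l)$, with completed algebraic closure $K$, and an isomorphism $D\otimes K\simeq\mathrm M_p(K)$ sending $H(K)$ into $\mathrm M_p(K^\circ)$.
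\end{Lemma}

\begin{proof}
By the Gerritzen-Grauert theorem \cite{Tem05}, $H$ is a finite union of rational domains in an affinoid domain defined by bounding coordinates. Approximating the functions involved by polynomials, we see that $H$ is given by a finite Boolean combination of inequalities $|\phi|\leq c|\psi|$ between regular functions. Take the constants $c$ as radii of the $t_i$, and identify $D\otimes K$ with $\mathrm M_p(K)$.

The assertion that some $g\in\GL_p$ conjugates every point of $H$ into a matrix with integral entries is now a first-order sentence about valued fields, with parameters in $K$. It holds in a spherically complete, algebraically closed extension $K'$ with value group $\R_{>0}$. Indeed, $w\mapsto\sup_{h\in H(K')}\|hw\|$ is an invariant norm on $K'^p$, and every norm over such a field has an orthonormal basis \cite[2.4.4]{BGR84}. The theory of non-trivially valued algebraically closed fields is model complete \cite{Rob56}, so the sentence holds in $K$.
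\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The building of $G=\PGL_n(D)$ is the space of diagonalizable $D$-norms on $D^n$ up to scalars \cite{BT84b}. We may assume that $x$ is diagonal in the standard basis. It is then fixed by $\mathrm{diag}(d,1,\dots,1)$ whenever $|d|=1$. As $n\geq2$, these matrices define a closed immersion $\GL_1(D)\to G$. If the stabilizer of $x$ lay in an affinoid subgroup, we would get an affinoid subgroup $H$ of $\GL_1(D)^\an$ containing all the $i_m$ and $j_m$.

Apply Lemma~\ref{lattice} to $H$. For a matrix $d$, let $\|d\|$ be the maximum of the absolute values of its entries, and let $\|d\|'$ be its distance to the scalar matrices. Then $\|d\|'$ is the maximum of the numbers $|\ell(d)|$, where $\ell$ is an off-diagonal entry or a difference of two diagonal entries. Moreover $\|d_1d_2-d_2d_1\|\leq\|d_1\|'\|d_2\|'$.

By \eqref{tower}, $\|j_0-z_mi_0\|'\leq|b_m|^2$. The commutator of $i_0$ and $j_0-z_mi_0$ is $\varepsilon+(\zeta-1)j_0i_0$, whose norm is $|\varepsilon|=r^3$. Letting $m$ tend to infinity, we find $\|i_0\|'\geq r$. Choose $\ell$ with $|\ell(i_0)|\geq r$ and put $z=\ell(j_0)/\ell(i_0)\in K$. Then
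$$|z-z_m|\leq|b_m|^2/r\qquad\text{for all }m.$$
The right-hand side tends to $r$. Since the discs are nested and have radii greater than $r$, it follows that $|z-z_m|\leq|b_m|$ for all $m$.

The algebraic closure of $C(x_0,y_0,t_1,\dots,t_l)$ is dense in $K$. Moving $z$ by less than $r$, we may assume that it lies in this algebraic closure. Then $C(z)/C$ is Abhyankar by (1.1.1). On the other hand, every $c\in C$ lies outside some $\Delta_m$, and then
$$|(z-c)-(z_m-c)|<|z_m-c| .$$
So $z$ is transcendental over $C$, and every non-zero element of $C(z)$ is the product of a constant and an element $1+\delta$ with $|\delta|<1$. Hence $d(C(z)/C)=0$, a contradiction.
\end{proof}

\section{Realizations of buildings and their boundaries}

This section proves Theorem~\ref{main3}. After constructing realizations, we compute the closure of an apartment in charts stable under $S$. The strata are then distinguished by the supports of their points. Throughout, $G$ is a reductive group having a building and $X$ is a separated $G$-scheme of finite type.

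\subsection{Realizations}

Let $\xi\in X^\an$ and $v\in V$. Following \cite[5.2]{Ber90}, we define $v*\xi$ as the image of the point $\sum a_\chi\chi\mapsto\max|a_\chi|e^{\chi(v)}$ of $S^\an_{\cH(\xi)}$ under the orbit map of $\xi$. This operation commutes with equivariant morphisms and with the projections $X_K^\an\to X^\an$. Suppose that $\xi\in\Omega^\an$ for an $S$-stable affine open subset $\Omega$. If $\phi=\sum\phi_\chi$ is the weight decomposition of $\phi\in\cO(\Omega)$, with $\phi_\chi(sy)=\chi(s)\phi_\chi(y)$, then
\begin{equation}\label{star}
|\phi(v*\xi)|=\max_\chi|\phi_\chi(\xi)|\,e^{\chi(v)} .
\end{equation}

Let $K/k$ be algebraically closed with $|K^\times|=\R_{>0}$. Call a $G(k)$-equivariant map $\iota:\B(G)\to\B(G_K)$ \emph{toral} if $\iota(x+\nu(s))=s\,\iota(x)$ for $x\in A$ and $s\in S(K)$. The embeddings assumed in \cite[1.3.4]{RTW10} are toral.

\begin{Prop}\label{exist}
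Let $\iota$ be toral and let $\Phi:\B(G_K)\to X_K^\an$ be any $G(K)$-equivariant map. Then the projection of $\Phi\circ\iota$ to $X^\an$ is a realization. If a toral map exists, every $G$-variety admits a Zariski dense realization.
\end{Prop}

\begin{proof}
For $x\in A$, the point $\xi=\Phi(\iota(x))$ is fixed by $S(K^\circ)$. As $\widetilde K$ is infinite, the Gauss point of $S^\an_{\cH(\xi)}$ lies in the closure of $S(K^\circ)$. So $0*\xi=\xi$ by continuity of the orbit map. Hence $\nu(s)*\xi=s\xi=\Phi(\iota(x+\nu(s)))$. This proves the first claim, since $\nu(S(K))=V$.

For the second, enlarge $K$ so that some $y\in X(K)$ lies above the generic point of $X$. Let $o\in\B(G_K)$, and let $\xi$ be the image of $\vartheta(o)$ under the orbit map of $y$. It is fixed by $G(K)_o$. Since $G(K)$ is transitive on $\B(G_K)$, we may put $\Phi(go)=g\xi$.
\end{proof}

In particular, the maps $\vartheta$ (for the action by conjugation), $\Theta(o,\cdot)$ and $\vartheta_t$ of \cite[2.2--2.4]{RTW10} are realizations.

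\begin{Rk}
Toral maps exist for the groups of Theorem~\ref{main2}. Take $K$ spherically complete and identify $D\otimes K$ with $\mathrm M_p(K)$. The norm $\beta(w)=\sup_{d\in D^\times}\|dw\|/|d|$ on $K^p$ satisfies $\beta(dw)=|d|\beta(w)$. Send a diagonalizable norm $\alpha$ on $D^n$ to the tensor product norm on $D^n\otimes_DK^p$. In any basis $(e_l)$ diagonalizing $\alpha$, this norm is $\sum e_l\otimes w_l\mapsto\max\alpha(e_l)\beta(w_l)$, so the map is toral. These buildings therefore have realizations in the flag varieties. By Theorem~\ref{main2}, the stabilizers of their points are not affinoid. Thus the Abhyankar condition cannot be dropped from Theorem~\ref{main1}.
\end{Rk}

\subsection{The closure of an apartment}\ 

\noindent{\bf (4.2.1)} Let $f$ be a realization. The support of $v*\xi$ does not depend on $v$. So the support of $f(x)$ is constant on each apartment, and on $\B(G)$ by (B1). Its closure is stable under $G(k)$, hence under $G$. Replacing $X$ by this closure, \emph{we assume that $X$ is integral and that $f$ is Zariski dense}, which means that all its values are supported at the generic point.

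Until the end of 4.3 we also assume that $X$ is \emph{locally linear}, that is, covered by $S$-stable affine open subsets. This holds for geometrically normal varieties \cite[Cor.~3.11]{Sum75}, and passes to $S$-stable closed subschemes.

\smallskip
\noindent{\bf (4.2.2)} Let $\Omega$ be a non-empty $S$-stable affine open subset. Let $\Lambda_\Omega$ be the finitely generated monoid of weights of $\cO(\Omega)$, and put
$$\sigma_\Omega=\{v\in V\ ;\ \chi(v)\leq0\text{ for all }\chi\in\Lambda_\Omega\}.$$
For $v\in V$, the formula $|\phi|_v=\max\{e^{\chi(v)}\,;\,\phi_\chi\neq0\}$ defines an absolute value on $k(X)$, trivial on $k$. It does not depend on $\Omega$, because the intersection of two such charts is again one. It has a centre in $\Omega$ if and only if $v\in\sigma_\Omega$, and the centre is then the prime ideal $\bigoplus_{\chi(v)<0}\cO(\Omega)_\chi$. Two vectors of $\sigma_\Omega$ give the same ideal exactly when they are interior to the same face.

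Since $X$ is separated, an absolute value has at most one centre. Hence the faces of the cones $\sigma_\Omega$ form a prefan $\F_X$, and distinct cones $\sigma\in\F_X$ define distinct centres $\eta_\sigma\in X$. We have $\eta_\sigma\in\Omega$ if and only if $\sigma$ is a face of $\sigma_\Omega$. The prefan is $W$-invariant, with $n\eta_\sigma=\eta_{n\sigma}$ for $n\in N(k)$. It covers $V$ if $X$ is proper.

Let $Z_\sigma$ be the closure of $\eta_\sigma$. If $\eta_\sigma\in\Omega$, then
\begin{equation}\label{sink}
\cO(Z_\sigma\cap\Omega)=\bigoplus_{\chi\in\sigma^\perp}\cO(\Omega)_\chi .
\end{equation}
The weights of this algebra span $\sigma^\perp$. So the largest subtorus $S_\sigma$ of $S$ acting trivially on $Z_\sigma$ has cocharacter space $\spn\sigma$.

\begin{Def}
The \emph{sinks} of $X$ are the subschemes $gZ_\sigma$, for $g\in G(k)$ and $\sigma\in\F_X$.
\end{Def}

Let $\Ab$ be the space attached to $\F_X$ in (1.2.2).

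\begin{Prop}\label{apt}
The restriction of $f$ to $A$ extends to an $N(k)$-equivariant homeomorphism $\bar f$ from $\Ab$ onto the closure of $f(A)$. The points of $\bar f(A/\spn\sigma)$ have support $\eta_\sigma$, and $\bar f(a+v)=v*\bar f(a)$ for $a\in\Ab$ and $v\in V$.
\end{Prop}

\begin{proof}
Fix $o\in A$ and a chart $\Omega$. For $u\in\mathrm{Hom}(\Lambda_\Omega,\R_{\geq0})$ put
\begin{equation}\label{fbar}
|\phi(\bar f(u))|=\max_\chi|\phi_\chi(f(o))|\,u(\chi)\qquad(\phi\in\cO(\Omega)).
\end{equation}
This is continuous in $u$, and gives back $f$ on $A$ by \eqref{star}. By density it defines multiplicative seminorms, the maps for different charts agree, and $\bar f$ is $N(k)$-equivariant. No non-zero function vanishes at $f(o)$, so the last two assertions follow from \eqref{star} and \eqref{fbar}. In particular $\bar f^{-1}(\Omega^\an)=\mathrm{Hom}(\Lambda_\Omega,\R_{\geq0})$.

Choose non-zero eigenfunctions $\phi_1,\dots,\phi_l$ whose weights generate $\Lambda_\Omega$. The composite of $\bar f$ with $\xi\mapsto(|\phi_i(\xi)|/|\phi_i(f(o))|)_i$ is the natural closed embedding of $\mathrm{Hom}(\Lambda_\Omega,\R_{\geq0})$ in $\R_{\geq0}^l$. Hence $\bar f$ is a closed embedding above each $\Omega^\an$, and these open sets cover $X^\an$.
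\end{proof}

Thus $\Bb_f=G(k)\bar f(\Ab)$. For $v\in\sigma^\circ$, the point $\bar f(x+\spn\sigma)$ is the limit of $f(x+tv)$, so it is fixed by $\Gamma(x,v)$.

\subsection{Strata and stabilizers}

For a sink $Z$, let $\B_Z$ be the set of points of $\Bb_f$ supported at the generic point of $Z$. By Proposition~\ref{apt}, these sets partition $\Bb_f$, and $\B_X$ is the image of $f$.

\begin{Prop}\label{strata}
Let $Z$ be a sink.
\begin{itemize}
\item[(i)] The stabilizer of $Z$ in $G(k)$ is $P_Z(k)$, for a parabolic subgroup $P_Z$ stabilizing $Z$.
\item[(ii)] Let $R_Z$ be the largest smooth connected normal subgroup of $P_Z$ acting trivially on $Z$. Then $P_Z/R_Z$ is reductive.
\item[(iii)] There is a $P_Z(k)$-equivariant bijection $\B(P_Z/R_Z)\to\B_Z$.
\end{itemize}
\end{Prop}

\begin{proof}
We may assume $Z=Z_\sigma$. Let $v\in\sigma^\circ$. By (B4), the formula
$$f_v(y)=\lim_{t\to+\infty}f(y+tv)$$
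defines an $L_v(k)$-equivariant map on $\B(L_v)$, and $f_v(x)=\bar f(x+\spn\sigma)$ for $x\in A$.

(i) The support of $f_v$ is constant on each apartment of $\B(L_v)$, so by (B1) it is always $\eta_\sigma$. Hence $L_v(k)$ stabilizes $Z$. So does $U_v(k)$, which fixes every value of $f_v$ by (B3). The stabilizer of $Z$ thus contains $P_v(k)$, and (i) follows from (1.2.1).

(ii) The Weyl group of $P_Z$ is the stabilizer of $\sigma$ in $W$. Choose for $v$ a cocharacter in $\sigma^\circ$ fixed by this group. Then $P_v\subset P_Z$ have the same Weyl group, so they are equal. The $P_Z(k)$-conjugates of $S_\sigma$ generate a smooth connected normal subgroup acting trivially on $Z$. Hence $S_\sigma$ is the largest subtorus of $S\cap R_Z$. In particular $v$ is trivial in $P_Z/R_Z$. Since $v^{-1}$ contracts $U_v$, we get $U_v\subset R_Z$. So $P_Z/R_Z$ is the quotient of $L_v$ by the smooth connected normal subgroup $R_Z/U_v$.

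(iii) On $A$, both $f_v$ and the projection $\B(L_v)\to\B(P_Z/R_Z)$ have as fibres the cosets of $\spn\sigma$, by (B5). By (B1) and equivariance, they have the same fibres on $\B(L_v)$. This gives an equivariant injection of $\B(P_Z/R_Z)$ into $\B_Z$.

Conversely, let $g\bar f(a)\in\B_Z$ with $a\in A/\spn\tau$, so that $g\eta_\tau=\eta_\sigma$. Write $g=hnh'$ with $h\in P_Z(k)$, $n\in N(k)$ and $h'\in P_{Z_\tau}(k)$. Then $n\eta_\tau=\eta_\sigma$, so $n\tau=\sigma$ and $gn^{-1}\in P_Z(k)$. Therefore $g\bar f(a)=gn^{-1}\bar f(na)$ lies in the image.
\end{proof}

An element fixing a point of $\B_Z$ stabilizes $Z$. So we have proved parts (i) and (ii) of Theorem~\ref{main3} in the locally linear case.

\begin{Prop}\label{bruhat}
Part (iii) of Theorem~\ref{main3} holds. The fibres of the map $G(k)\times\Ab\to\Bb_f$ depend only on $\F_X$.
\end{Prop}

\begin{proof}
Let $a=x+\spn\sigma$ and $a'=x'+\spn{\sigma'}$, and pick $v\in\sigma^\circ$ and $v'\in\sigma'^\circ$. By Lemma~\ref{rays}, any $g\in G(k)$ equals $hnh'$ with $h\in\Gamma(x,v)$, $n\in N(k)$ and $h'\in\Gamma(x',v')$. As $h$ fixes $\bar f(a)$ and $h'$ fixes $\bar f(a')$, this is the required decomposition. The points $\bar f(a)$ and $g\bar f(a')=h\bar f(na')$ both lie in $h\bar f(\Ab)$. They coincide if and only if $a=na'$, a condition in which $f$ does not appear.
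\end{proof}

\begin{Prop}\label{local}
Suppose that $k$ is local and let $o\in A$. Then $\Bb_f$ is the closure of the image of $f$, and is a topological quotient of $G(k)_o\times\Ab$. Each stratum $\B_Z$ is locally closed and homeomorphic to $\B(P_Z/R_Z)$.
\end{Prop}

\begin{proof}
The map $q:G(k)_o\times\Ab\to X^\an$ has image $\Bb_f$, by Lemma~\ref{rays} applied to $\Gamma(o,0)=G(k)_o$. It is proper, because $\bar f$ is a closed embedding and the compact group $G(k)_o$ acts continuously. This proves the first sentence.

The preimage of $\B_X$ is the open set $G(k)_o\times A/V_0$. So $\B_X$ is open in $\Bb_f$ and is a topological quotient of this set. The building $\B(G/R_X)$ is a quotient of the same set under a proper map with the same fibres. This settles the case $Z=X$. For another sink, apply this case to $f_v$, which is a Zariski dense realization of $\B(L_v)$ in $Z^\an$.
\end{proof}

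\begin{Prop}\label{abh}
Suppose that $X$ is a variety and that one value of $f$ is an Abhyankar point. Then every sink $Z$ is a variety and every point of $\B_Z$ is an Abhyankar point of $Z^\an$.
\end{Prop}

\begin{proof}
Let $F$ be the subfield of $k(X)$ formed by the quotients of eigenfunctions of equal weight. Then $k(X)=F(\phi_1,\dots,\phi_l)$, where the $\phi_i$ are rational eigenfunctions whose weights form a basis of the group of weights. By \eqref{star}, each $f(x)$ with $x\in A$ is a Gauss extension of one and the same absolute value on $F$. Hence all values of $f$ are Abhyankar. By \eqref{sink}, $\cO(Z_\sigma\cap\Omega)$ is a subalgebra of $\cO(\Omega)$, so $Z_\sigma$ is geometrically integral. By \eqref{fbar}, $\bar f(x+\spn\sigma)$ is the restriction of $f(x)$ to this subalgebra, and we conclude by (1.1.1).
\end{proof}

Theorem~\ref{main1} now applies to the quotient of $P_Z$ acting faithfully on $Z$. Together with Propositions~\ref{strata} to~\ref{local}, this proves part (v) of Theorem~\ref{main3}.

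\begin{Ex}\label{examples}
(a) Let $X$ be closed in the projective space of a representation. Let $\Pi$ be the convex hull of the weights of the eigen-coordinates which do not vanish on $X$. If $\Omega$ is the chart of such a coordinate, of weight $\chi$, then $\sigma_\Omega$ is the set of vectors whose maximum on $\Pi$ is reached at $\chi$. So $\F_X$ is the normal fan of $\Pi$.

(b) Let $X=\Par_t(G)$ for a rational type $t$, and let $v\in\sigma^\circ$ be a cocharacter. The variety $Z_\sigma$ is stable under $P_v$, so it contains the unique closed $P_v$-orbit. This orbit is the osculatory subvariety $\mathrm{Osc}_t(P_v)$ of \cite[3.2]{RTW10}, and it is a connected component of the fixed locus of $v$. Since $v$ fixes $Z_\sigma$ pointwise, $Z_\sigma=\mathrm{Osc}_t(P_v)$. The groups $P_Z$ are thus the $t$-relevant parabolic subgroups. Note that all sinks are smooth and that every rational point is a sink.
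\end{Ex}

\subsection{Arbitrary schemes}

It remains to remove the assumption of local linearity.

\begin{proof}[End of the proof of Theorem~\ref{main3}]
By (4.2.1), we may assume $X$ integral and $f$ Zariski dense. For a large finite purely inseparable extension $k'/k$, the normalization $X'$ of $(X_{k'})_{\rm red}$ is geometrically normal over $k'$. The smooth group $G$ acts on it. By Sumihiro's theorem over the field of constants of $X'$, this integral $k$-scheme is locally linear.

The morphism $\pi:X'\to X$ is finite, and purely inseparable on function fields. So each $f(x)$ has a unique preimage $f'(x)$, and by uniqueness $f'$ is a realization. Since $\pi^\an$ is closed, $\Bb_f=\pi(\Bb_{f'})$, and parts (iii) and (iv) follow from the same statements for $f'$. We take as strata the sets $\pi(\B_Z)$, where $Z$ is a sink of $X'$. Parts (i) and (ii) result from three observations.

First, the stabilizer of $\pi(Z)$ in $G(k)$ contains $P_Z(k)$ with finite index, as $\pi$ has finite fibres. By (1.2.1) it equals $P_Z(k)$.

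Secondly, $\pi$ is injective on $\B_Z$. By (B1) it suffices to check this on an apartment. If $\bar f'(a)$ and $\bar f'(a+v)$ have the same image, then, applying $v*$ repeatedly, so do all the points $\bar f'(a+mv)$ with $m\geq0$. The fibres being finite, $a+v=a$.

Thirdly, suppose that $z_1\in\B_{Z_1}$ and $z_2\in\B_{Z_2}$ have the same image $z$. Then $\pi(Z_1)=\pi(Z_2)$, so $P_{Z_1}=P_{Z_2}$; call this group $P$. By Proposition~\ref{bruhat}, we may assume that $z_1,z_2\in\bar f'(\Ab)$. Then $\B_{Z_i}=P(k)(V*z_i)$, and both strata have image $P(k)(V*z)$.
\end{proof}

Strata can indeed be identified: for $\mathbb G_m$ acting on a nodal cubic, the closure of the building $\R$ is a circle.

\section{Fields which are not locally compact}

This section proves Theorem~\ref{main4}. In an affine variety, finitely many functions control the distance to a given point of the building. In a flag variety, rational points accumulate at the building.

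\begin{proof}[Proof of Theorem~\ref{main4}]
(i) Let $\Omega$ be the $G$-stable affine open subset, and let $E\subset\cO(\Omega)$ be a non-zero finite-dimensional subrepresentation. Each point $x$ of the building defines a norm $\|\phi\|_x=|\phi(f(x))|$ on $E$. Let $h_E(v)$ be the maximum of $\chi(v)$ over the weights $\chi$ of $E$. By \eqref{star},
$$\sup_{\phi\neq0}\ \log\frac{\|\phi\|_{x+v}}{\|\phi\|_x}=h_E(v)\qquad(x\in A,\ v\in V).$$
By (B1) and equivariance, the functions $x\mapsto\log\|\phi\|_x$ are Lipschitz. So $f$ is continuous.

Now let $E$ generate $\cO(\Omega)$. Its weights span the dual of $V$, because $f$ is injective. They form a $W$-stable set, so their sum is zero, $G$ being semisimple. Hence $h_E(v)\geq c\|v\|$ for some $c>0$. Fix a point $x$ and $\delta>0$. By \cite[2.6.2]{BGR84}, $E$ has a basis $(\phi_i)$ such that
$$\Big\|\sum a_i\phi_i\Big\|_x\geq e^{-\delta}\max|a_i|\,\|\phi_i\|_x .$$
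The inequalities $|\phi_i|<e^\delta\|\phi_i\|_x$ define a neighbourhood of $f(x)$. If $f(y)$ lies in it, then $\|\cdot\|_y\leq e^{2\delta}\|\cdot\|_x$, and so $d(x,y)\leq2\delta/c$. Thus the inverse of $f$ is continuous.

(ii) Let $o$ be a special point. Then $\vartheta_t(o)$ is the Gauss point of radii $1$ of a big cell $\mathbb A^n$ \cite[2.4.2]{RTW10}. We claim that this point lies in the closure of $k^n$. Consider finitely many non-zero polynomials. As $k$ is not local, either $\widetilde k$ is infinite or $|k^\times|$ is dense. In the first case, choose a point of $(k^\circ)^n$ at which their normalized reductions do not vanish. In the second, choose coordinates of absolute values close to $1$ such that the non-zero terms of each polynomial have distinct absolute values. In both cases the absolute values at the chosen point are as close as we wish to the Gauss norms.

By Example~\ref{examples}\,(b), each rational point is the limit of the image of a geodesic ray. So every neighbourhood of $\vartheta_t(o)$ has unbounded preimage, and $\vartheta_t$ is not a homeomorphism onto its image.

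Finally, let $n\geq2$, and consider the image of the Gauss point of $\mathbb A^1$ under $a\mapsto(a^2,a^3,0,\dots,0)$. By the claim, it lies in the closure of the rational points, hence of $\Bb_{\vartheta_t}$. The closure of its support is a singular curve, which is not a sink. So this point does not belong to $\Bb_{\vartheta_t}$.
\end{proof}

\begin{Rk}
The first defect in (ii) disappears if one replaces the flag variety by the projective cone over an equivariant embedding of it. This adds the weight $0$, which already lies in the polytope $\Pi$, so the prefan is unchanged. By Proposition~\ref{bruhat}, a Zariski dense realization in the cone yields the same $G(k)$-set as $\vartheta_t$. By Theorem~\ref{main4}\,(i), applied to the affine cone, it embeds the building homeomorphically over every field.
\end{Rk}

\end{document}
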